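# The additivities of the Sacks, Laver and Miller ideals are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For 𝔠 = ℵ₂ we determine all possible simultaneous values of the additivities of the Sacks, Laver, Miller and Mathias ideals. There are exactly ten, and the first three additivities are completely independent. In particular, either of Laver and Miller forcing can collapse the continuum while the other preserves all cardinals, and Sacks forcing need not collapse the continuum to 𝔥. We also answer a question of Shelah and Spinas: Laver and Miller forcing need not collapse the continuum to the distributivity number of (P(ω)/fin)^ω.

## 1. Introduction

Let 𝕋 be Sacks forcing 𝕊, Laver forcing 𝕃 or Miller forcing 𝕄. Its tree ideal t⁰ (respectively s⁰, ℓ⁰, m⁰) consists of the sets N such that every p ∈ 𝕋 has an extension q with [q] ∩ N = ∅. The corresponding ideal for Mathias forcing has additivity 𝔥 [Pl]. Write 𝔥(λ) for the distributivity number of the full product (P(ω)/fin)^λ.

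Goldstern, Repický, Shelah and Spinas [GRSS] asked how Laver and Miller forcing fit between Sacks and Mathias forcing. They measured this by the invariants of the ideals and by the cardinal to which each forcing collapses 𝔠. The best previous comparisons known to me are these.

* 𝕃 and 𝕄 collapse 𝔠 to at most 𝔥, and add(ℓ⁰), add(m⁰) ≤ 𝔥 if 𝔟 = 𝔠 [GRSS]. For 𝕊 the known bound on the collapse is 𝔟 [Si].
* Martin's axiom implies add(ℓ⁰) = add(m⁰) = 𝔥 = 𝔠 [JMS, GJS]. Martin's axiom with ¬CH is consistent both with add(s⁰) = ω₁ [JMS] and with add(s⁰) = 𝔠 [Ve].
* 𝕃 and 𝕄 collapse 𝔠 to at most 𝔥(n) for every finite n, but never below 𝔥(ω) [SS1]. Since 𝔥(2) < 𝔥 in the Mathias model [SS2], that model satisfies add(ℓ⁰) = add(m⁰) < 𝔥. Whether they always collapse 𝔠 to 𝔥(ω) is left open in the introduction of [SS1].

Separating additivities is also the input to the method of [SS3] for separating cofinalities of tree ideals.

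Let ℝ = ([ω]^ω, ⊆\*) and Λ = {δ < ω₂ : cf δ = ω₁}.

**Main Theorem.** *Assume GCH, ◊ and ◊(Λ). Let Γ ⊆ {𝕊, 𝕃, 𝕄, ℝ}, where ℝ ∈ Γ if 𝕃 ∈ Γ or 𝕄 ∈ Γ. There is a ccc extension in which 𝔠 = ω₂, 𝔥(ω) = ω₁, and the following hold.*

1. *𝔥 = ω₂ if and only if ℝ ∈ Γ.*
2. *If 𝕋 ∈ {𝕊, 𝕃, 𝕄} belongs to Γ, then add(t⁰) = ω₂ and 𝕋 preserves all cardinals.*
3. *If 𝕋 ∈ {𝕊, 𝕃, 𝕄} does not belong to Γ, then add(t⁰) = ω₁ and 𝕋 collapses 𝔠 to ω₁.*

**Corollary.** *An assignment of the values ω₁, ω₂ to add(s⁰), add(ℓ⁰), add(m⁰) and 𝔥 is consistent with 𝔠 = ω₂ if and only if it satisfies add(ℓ⁰), add(m⁰) ≤ 𝔥.*

Necessity follows from Lemma 2(a) below and the inequalities add(ℓ⁰), add(m⁰) ≤ 𝔡 of [GRSS, Theorem 1.1].

To my knowledge, the consistency of each of the following is new:

add(ℓ⁰) < add(m⁰), add(m⁰) < add(ℓ⁰), add(ℓ⁰) < add(s⁰), add(m⁰) < add(s⁰), 𝔥 < add(s⁰).

Taking 𝕃, 𝕄 ∈ Γ answers the question of [SS1] negatively. We do not decide whether add(ℓ⁰), add(m⁰) ≤ 𝔥 can fail for larger 𝔠, and we do not treat the Silver ideal.

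**Method.** We control which P-points of each intermediate model of an iteration ever acquire pseudo-intersections. A Sacks step diagonalizes none. The isomorphism types that a Laver or Miller step can diagonalize are indexed by the splitting nodes of its generic tree. The shape of this index set distinguishes the two forcings.

The idea of studying ultrafilters induced on intermediate models comes from [SS2]. Finite support iterations of Laver-type forcings were used to separate distributivity numbers in [Br]. We also adapt the rank and tower arguments of [BD], the branch arguments of [Mi, KT], and the ccc posets of perfect sets of [Je, Ve].

## 2. Preliminaries

Every node of a Miller tree is assumed to have one or infinitely many children. Split(p) is the set of splitting nodes of p. The *successor sets* of p are the sets succ_p(t) = {k : t⌢k ∈ p} for t ∈ Split(p). A *cone* of p consists of all nodes of p comparable with a given node of p. The natural isomorphism of Split(p) with 2^{<ω} or ω^{<ω} identifies the conditions below p with the whole forcing. We call this *homogeneity*.

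A family F ⊆ [ω]^ω is *σ-directed* if each countable subfamily has a ⊆\*-lower bound in F. Pseudo-intersections are infinite. We often use the following immediate fact.

**(★)** If F is σ-directed and every member of F almost contains one of countably many given infinite sets, then one of these sets is a pseudo-intersection of F.

A *P-point of a model* is an element of that model which is a nonprincipal P-point there. It remains σ-directed in ccc extensions. The image of an ultrafilter U under a function g is written g(U).

The next two lemmas are variants of arguments in [JMS, GRSS].

**Lemma 1.** *For every dense open D ⊆ 𝕋 there is N_D ∈ t⁰ such that, whenever T ∈ 𝕋 and [T] ∩ N_D = ∅, the set [T] is covered by fewer than 𝔠 sets [p] with p ∈ D.*

*Proof.* Enumerate 𝕋 as (T_ξ : ξ < 𝔠). At step ξ choose x_ξ ∈ [T_ξ] ∖ ⋃_{η<ξ}[q_η] if possible. Then choose q_ξ ≤ T_ξ in D whose body misses all points chosen so far. This is possible because T_ξ has 𝔠 extensions with disjoint bodies. Let N_D be the set of chosen points. It misses every [q_ξ]. If it misses [T_ξ], then no point could be chosen at step ξ. ∎

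**Lemma 2.** *(a) If 𝔡 = 𝔠, then add(ℓ⁰), add(m⁰) ≤ 𝔥.*

*(b) If cov(meager) = add(t⁰) = 𝔠 = ω₂, then 𝕋 preserves all cardinals.*

*Proof.* (a) The base matrix theorem [BPS] gives mad families 𝒜_α, α < 𝔥, such that each infinite set almost contains 𝔠 members of 𝒜_α for all sufficiently large α. Let D_α consist of the trees each of whose successor sets is almost contained in a member of 𝒜_α. If add(t⁰) > 𝔥, some [T] misses every N_{D_α}.

Choose α large enough for all successor sets of T. Cover [T] by the bodies of fewer than 𝔠 trees p ∈ D_α. These trees use fewer than 𝔠 members of 𝒜_α. Shrink the successor sets of T into unused members, obtaining T′. Every T′ ∩ p is finitely branching. Thus [T′] ≅ ω^ω is covered by fewer than 𝔡 compact sets, a contradiction.

(b) Given dense open sets D_β, β < ω₁, densely many T have bodies missing all N_{D_β}. For such T and each β, the set [T] is covered by the bodies of ℵ₁ members of D_β. These members are predense below T: for T′ ≤ T, one of their bodies has interior in [T′], because cov(meager) = ω₂. Hence every function ω₁ → ω₂ in the extension is bounded. Finally, 𝕋 is proper and has size ω₂. ∎

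## 3. The iteration

We use a finite support iteration of length ω₂ of ccc posets of size at most ℵ₁, with Cohen forcing at all stages outside Λ. Write V_α for the intermediate models and W = V_{ω₂}. For α < ω₂, the model V_α satisfies CH and ◊. For δ ∈ Λ, every real of V_δ appears earlier. In W we have cov(meager) = 𝔠 = ω₂.

Call D ⊆ 𝕋 *adequate* if it is dense open and, when 𝕋 is 𝕃 or 𝕄, every tree has an extension in D with the same stem. If N ∈ t⁰, then {p : [p] ∩ N = ∅} is adequate. For 𝕃 see the proof of [GRSS, Fact 1.3]. For 𝕄, shrink separately above each child of the stem.

The following proposition supplies the iterands. It is proved in Sections 5 and 6.

**Proposition 3.** *Suppose the iteration is defined up to δ ∈ Λ. In V_δ, let 𝕋 ∈ {𝕊, 𝕃, 𝕄, ℝ} and let D_β ⊆ 𝕋, β < ω₁, be adequate. There is a poset Q of size at most ℵ₁, with Q × Q ccc, that has the following properties.*

**(A)** *If 𝕋 ≠ ℝ, then Q adds T ∈ 𝕋 such that [T] ⊆ ⋃{[p] : p ∈ D_β} for every β, also in all further extensions. If 𝕋 = ℝ, it adds an infinite set almost contained in a member of each D_β.*

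**(B)** *If γ ∈ Λ ∩ δ and a P-point of V_γ has no pseudo-intersection in V_δ, then Q adds none.*

**(C)** *If 𝕋 = 𝕊, then Q adds no pseudo-intersection to any P-point of V_δ. Otherwise, V_δ contains a sequence of nonprincipal ultrafilters U_s on ω^{<ω} and a sequence of pairwise nonisomorphic ultrafilters Ū_s on ω, both indexed by s ∈ ω^{<ω}, and Q adds Z ⊆ ω^{<ω}, such that:*

* **(C1)** *Every P-point of V_δ that acquires a pseudo-intersection is isomorphic in V_δ to Ū_s for some s ∈ Z.*
* **(C2)** *If a set of nodes Y ∈ V_δ belongs to no U_s, then Y ∩ Z is finite.*
* **(C3)** *If 𝕋 = ℝ, then Z is a singleton. If 𝕋 = 𝕃, then U_s contains the set of children of s. If 𝕋 = 𝕄, then no U_s contains a chain or an antichain.*

Use ◊(Λ) to guess a type 𝕋 ∈ Γ and a name for a sequence (D_β). If the guess at δ evaluates to a sequence of adequate sets in V_δ, force with Q and say that δ has *type* 𝕋. Otherwise use Cohen forcing.

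Let (D_β : β < ω₁) be adequate sets in W, for some 𝕋 ∈ Γ. Close off under antichains deciding membership of reals in the D_β and under names for witnesses to adequacy. This shows that, for all δ ∈ Λ in a club, the restricted name evaluates to (D_β ∩ V_δ : β < ω₁), and these sets are adequate in V_δ. At some such δ the guess is correct.

By (A) and homogeneity, add(t⁰) = ω₂ for each tree forcing in Γ, and 𝔥 = ω₂ if ℝ ∈ Γ. Lemma 2(b) completes part 2 of the Main Theorem.

For the other parts we need two preservation lemmas.

**Lemma 4.** *If I ∈ W is a subset of ω₁ and I ∩ ξ ∈ V_δ for all ξ < ω₁, then I ∈ V_δ.*

*Proof.* Suppose I first appears in V_α, where α > δ.

Let α = β + 1, and let Q be the iterand at β. Work in V_β below a condition forcing that İ is new but has all its initial segments in V_β. Recursively choose increasing ξ_i < ω₁ and pairs (q_i, q′_i), for i < ω₁, which force the same value for İ ∩ ξ_i and different values for İ ∩ ξ_{i+1}. These pairs form an uncountable antichain in Q × Q, a contradiction.

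Let α be a limit. Work in V_δ with the iteration from δ to α. Let p force that İ first appears at α and has all its initial segments in V_δ. Take a countable elementary submodel M containing these objects, and q ≤ p deciding İ ∩ M. Choose β ∈ M ∩ [δ, α) above supp(q) ∩ sup(M ∩ α), and a generic G_β containing q↾β.

The quotient over G_β does not decide İ. By elementarity and the ccc, there are η, r, r′ ∈ M such that r↾β, r′↾β ∈ G_β and r, r′ decide "η ∈ İ" oppositely. Their supports meet supp(q) only below β. So both are compatible with q, a contradiction. ∎

For δ ∈ Λ, call an infinite set A ⊆ ω in W *δ-good* if, for every sequence (X_n) ∈ V_δ of subsets of ω, A is almost contained in a set of V_δ that is split by no X_n. Put

F_A = {X ∈ P(ω) ∩ V_δ : A ⊆\* X}.

**Lemma 5.** *If A is δ-good, then F_A is a P-point of V_δ with a pseudo-intersection in V_{δ+1}. In particular, δ has type 𝕃, 𝕄 or ℝ.*

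*Proof.* A set witnessing goodness for (X_n) determines which X_n belong to F_A. It belongs to F_A and is almost contained in each such X_n. By CH in V_δ and Lemma 4, F_A belongs to V_δ and is a P-point there.

Let α > δ be least such that F_A has a pseudo-intersection B in V_α, and fix a name for B. Limits of uncountable cofinality add no reals. Suppose α = sup β_n is a limit. Let B_n ∈ V_{β_n} be the set of integers that some condition of the quotient over V_{β_n} forces into B. Then B_n ⊇ B. Every X ∈ F_A almost contains some B_n, since the generic condition forcing B ∖ m ⊆ X has bounded support. By (★), this contradicts the minimality of α.

Thus α = β + 1. The iterand at β is not Cohen forcing: apply (★) to the countably many sets {j : p does not force j ∉ B}. By (B), β = δ. By (C), its type is not 𝕊. ∎

## 4. Proof of the remaining parts of the Main Theorem

Work in W. Let ℙ be one of 𝕊, 𝕃, 𝕄, ℝ, ℝ^ω. Let ℰ_α be the family of dense Borel subsets of ℙ that have a code in V_α. For α < ω₂ it has size at most ℵ₁.

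**Lemma 6.** *Suppose some condition of ℙ forces that ω₂ is preserved. For unboundedly many δ ∈ Λ there is p₀ ∈ ℙ such that E ∩ V_δ is predense below p₀ for every E ∈ ℰ_δ.*

*Proof.* Take a generic G preserving ω₂. It also preserves ω₁. For each α < ω₂ there is α′ < ω₂ such that G ∩ V_{α′} meets all members of ℰ_α. In W[G], choose an arbitrarily large closure point δ of this function with cofinality ω₁. Then δ ∈ Λ and ℰ_δ = ⋃_{α<δ}ℰ_α. So G ∩ V_δ meets every member of ℰ_δ. Let p₀ force this. ∎

### Labels

Suppose 𝒜 is a nonempty countable family of δ-good sets. Let U_s, Ū_s and Z come from stage δ. By Lemma 5, (C1) and the ccc, V_δ contains a countable list of distinct P-points F_i that includes every F_A with A ∈ 𝒜, together with nodes s_i and permutations π_i such that π_i(F_i) = Ū_{s_i}.

Since F_i is a P-point, it has a member belonging to no other F_j. Disjointifying, we get in V_δ pairwise disjoint sets B_i ∈ F_i.

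Call a countable indexed family (C_t) of infinite subsets of ω *prepared* if:

* each C_t is almost contained in some B_i or is almost disjoint from every B_i;
* the sets π_i[C_t], where C_t ⊆\* B_i, are almost disjoint for distinct t.

The *label* of t is s_i if C_t ⊆\* B_i, and is the empty node otherwise. Every countable family can be shrunk termwise to a prepared one, since countably many infinite sets have a disjoint refinement. Further shrinking preserves preparedness and labels. These notions are Borel with parameters in V_δ.

**Lemma 7.** *Let (C_t) ∈ V_δ be prepared. The indices t for which C_t almost contains a member of 𝒜 have pairwise distinct labels, all in Z.*

*Proof.* Suppose A ⊆\* C_t, where A ∈ 𝒜 and F_A = F_i. Then C_t ∈ F_i, so C_t ⊆\* B_i and the label is s_i. By (C1) and the nonisomorphism of the Ū_s, we have s_i ∈ Z. Moreover π_i[C_t] ∈ Ū_{s_i}. Two indices with the same label would therefore give almost disjoint members of a nonprincipal ultrafilter. ∎

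### The values of 𝔥 and 𝔥(ω)

Suppose ℝ or ℝ^ω is ω₁-distributive. Then p₀ in Lemma 6 can be extended to lie below a member of E ∩ V_δ for every E ∈ ℰ_δ. All coordinates of this extension are δ-good. In particular:

**(1)** If 𝔥 = ω₂, there are δ-good sets for unboundedly many δ ∈ Λ.

If ℝ ∉ Γ, then no stage has type 𝕃, 𝕄 or ℝ. So (1) and Lemma 5 give 𝔥 = ω₁. This proves part 1.

Suppose 𝔥(ω) > ω₁, and take δ and (A_n) ∈ ℝ^ω as above. Define labels using 𝒜 = {A_n : n < ω}. The prepared sequences form a member of ℰ_δ, so (A_n) lies below a prepared (C_n) ∈ V_δ. By Lemma 7, Z has an infinite subset in V_δ.

In V_δ take an uncountable almost disjoint family on this subset. Each U_s contains at most one member of the family. So some member belongs to no U_s, contradicting (C2). Hence 𝔥(ω) = ω₁.

### Collapsing

**Lemma 8.** *Let 𝕋 = 𝕊, or let 𝕋 ∈ {𝕃, 𝕄} and ℝ ∈ Γ. Suppose some condition of 𝕋 forces that ω₂ is preserved. Then there are δ ∈ Λ and T ∈ 𝕋 such that:*

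**(†)** *For every E ∈ ℰ_δ, every cone of T has a cone contained in a member of E ∩ V_δ.*

*Proof.* Take δ and p₀ from Lemma 6. Choose α ∈ Λ with α ≥ δ and p₀ ∈ V_α.

For 𝕊 let T = p₀. If (†) failed, all [p] with p ∈ E ∩ V_δ would be nowhere dense in the body of some cone. Cohen forcing adds a perfect set of Cohen reals. So this body has a perfect subset missing all its relatively nowhere dense closed subsets coded in V_α. This contradicts predensity.

For 𝕃 and 𝕄, use (1) to choose α so that there is an α-good set A. Let F ∈ V_α be the corresponding P-point. Identify p₀ with ω^{<ω} by homogeneity. Since 𝔟 ≥ 𝔥 = ω₂, there is f : ω^{<ω} → ω such that, for every family (Y_s) ∈ V_α of members of F,

A ∖ f(s) ⊆ Y_s for all but finitely many s.

Let T have empty stem and successor sets A ∖ f(s). By predensity, it suffices to show that [p] ∩ [T] is open in [T] for every tree p ∈ V_α.

In V_α put p⁰ = p and

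p^{ξ+1} = {s ∈ p^ξ : {k : s⌢k ∈ p^ξ} ∈ F},

taking intersections at limits. Let p^∞ be the final set. For s ∈ p^∞ let Y_s = {k : s⌢k ∈ p^∞}. For s ∈ p^ξ ∖ p^{ξ+1} let Y_s = {k : s⌢k ∉ p^ξ}. For s ∉ p let Y_s = ω. All these sets belong to F.

Choose n such that succ_T(s) ⊆ Y_s whenever s ∈ T and |s| ≥ n. If x ∈ [p] ∩ [T], then x↾n ∈ p^∞, since otherwise the ranks along x would decrease forever. Hence the cone of T at x↾n is contained in p. ∎

Now fix a tree forcing 𝕋 ∉ Γ. We show that it collapses ω₂. Lemma 2(b) then gives add(t⁰) = ω₁.

If ℝ ∉ Γ, then 𝔥 = ω₁, so 𝕃 and 𝕄 collapse ω₂ by [GRSS, Theorem 2.7]. In all other cases, assume towards a contradiction that δ and T satisfy (†).

**The case 𝕋 = 𝕊.** All iterands are σ-centered, since the posets of Section 5 are. Choose α ∈ [δ, ω₂) with T ∈ V_α. A finite support iteration of σ-centered posets of length less than 𝔠⁺ is σ-centered. So V_α is an extension of V_δ by a union of centered sets P_n, n < ω.

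Let (x_m) ∈ V_α be dense in [T], and fix a sequence of names (ẋ_m) in V_δ. By compactness and centeredness, choose in V_δ reals y_{m,n} ∈ 2^ω such that no condition in P_n forces y_{m,n}↾l ⊄ ẋ_m for any l. If p ∈ V_δ and a condition in P_n forces ẋ_m ∈ [p], then y_{m,n} ∈ [p].

The perfect trees whose bodies miss all y_{m,n} form a set E ∈ ℰ_δ. No member of E ∩ V_δ has any x_m as a branch. This contradicts (†).

**Common preparation for 𝕃 and 𝕄.** For each successor set of T that is not δ-good, choose a witnessing sequence. By the ccc, all terms of these sequences occur in one sequence (X_n) ∈ V_δ. The trees whose successor sets are split by no X_n form a member of ℰ_δ. By (†), some cone of T lies inside such a tree from V_δ. All successor sets of this cone are then δ-good.

Replace T by this cone, which still satisfies (†). Define labels using the family 𝒜 of its successor sets. Call a tree p *prepared* if (succ_p(t) : t ∈ Split(p)) is prepared. Lemma 7 gives:

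**(2)** If a cone T′ of T is contained in a prepared tree p ∈ V_δ, then the nodes of Split(T′) have distinct labels in p, all in Z.

**The case 𝕋 = 𝕃.** Here δ has type 𝕄 or ℝ. Let E consist of the prepared Laver trees in which the labels of the children of each splitting node form a chain or an antichain. By Ramsey's theorem E is dense, so E ∈ ℰ_δ.

Take a cone T′ ⊆ p ∈ E ∩ V_δ. Let Y be the set of labels of the children in p of the stem of T′. Then Y ∈ V_δ is a chain or an antichain, and Y ∩ Z is infinite by (2). This contradicts (C2) and (C3).

**The case 𝕋 = 𝕄.** Here δ has type 𝕃 or ℝ. Every function on the splitting nodes of a Miller tree is constant or injective on the splitting nodes of some Miller subtree. Indeed, if a fiber is dense above some node, choose all splitting nodes in that fiber. Otherwise any finitely many fibers can be avoided above any node, and we choose splitting nodes one at a time with new values.

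Let E consist of the prepared Miller trees on whose splitting nodes each of the functions "label" and "parent of the label" is constant or injective. Here the empty node is its own parent. Then E ∈ ℰ_δ. Take a cone T′ ⊆ p ∈ E ∩ V_δ. By (2), the label function of p is injective and Z is infinite. So δ has type 𝕃.

Take incomparable t₀, t₁ ∈ Split(T′). Let Y_e be the set of labels of the splitting nodes of p above t_e. These two sets are disjoint, belong to V_δ, and meet Z infinitely. By (C2), Y_e ∈ U_{u_e} for some node u_e. By (C3), Y_e contains infinitely many children of u_e. So "parent of the label" is not injective, hence is constant, and u₀ = u₁. Then U_{u₀} contains disjoint sets, a contradiction.

This proves the Main Theorem from Proposition 3.

## 5. Proposition 3 for 𝕃, 𝕄 and ℝ

Work in V_δ. If t properly extends s, its *direction at s* is dir_s(t) = t(|s|).

### An auxiliary σ-closed poset

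A condition b ∈ 𝔹 assigns to every node s a set b(s) of proper extensions of s with infinitely many directions at s. We also require:

* for 𝕃 and ℝ, that b(s) consists of children of s;
* for 𝕄, that t ∈ b(s) implies b(t) ⊆ b(s).

Write Y ⊆_s Y′ if Y ∖ Y′ has only finitely many directions at s. Put b′ ≤ b if b′(s) ⊆_s b(s) for all s.

The poset 𝔹 is σ-closed. This is clear for 𝕃 and ℝ. For 𝕄, let (b_n) be decreasing and put c_n(s) = ⋂_{m≤n} b_m(s). Each c_n is a condition. For every s choose nodes t_{s,n} ∈ c_n(s), for n ≥ |s|, with distinct directions and with |t_{s,n}| ≥ n. Let b(s) consist of the nodes reachable from s by one or more steps of the form u → t_{u,n}. A node reached through t_{s,n} lies in c_n(s), because all later steps have index at least n. So b is a lower bound.

Call Y ⊆ b(s) *admissible* if it has infinitely many directions at s and, in the case of 𝕄, the set Y ∩ b(t) has infinitely many directions at t for every t ∈ Y. For admissible Y there is b′ ≤ b with b′(s) = Y. For 𝕄, replace b(t) by b(t) ∩ Y for t ∈ Y ∪ {s}, and leave the other values unchanged. In particular, we can restrict b(s) to infinitely many of its directions without changing any other value.

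**Lemma 9.** *For g : ω^{<ω} → ω and a node s, densely many b are such that g↾b(s) is constant, or is an injective function of the direction at s, or (only for 𝕄) is injective.*

*Proof.* Only 𝕄 needs an argument. Call a direction k *flat* if there are t_k ∈ b(s) in that direction and j_k ∈ ω such that g⁻¹(j_k) meets b(u) for every u ∈ b(t_k).

If infinitely many directions are flat, keep infinitely many on which k ↦ j_k is constant or injective. The union of the corresponding sets b(t_k) ∩ g⁻¹(j_k) is admissible.

Otherwise discard the flat directions. For each remaining t ∈ b(s), any finite set of values of g is avoided by some member of b(t). So we can build an admissible set one node at a time, always using a new value of g. ∎

Fix s and g. Say that b *accepts* X ⊆ ω if b(s) ⊆_s g⁻¹[X], and *decides* X if it accepts X or ω ∖ X. Lemma 9, applied to characteristic functions, shows that densely many conditions decide X.

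**Lemma 10.** *For γ < δ, densely many b satisfy one of the following.*

*(i) No two extensions of b decide a set X ∈ V_γ oppositely.*

*(ii) For some sequence (X_n) ∈ V_γ, b decides every X_n, and {n : b accepts X_n} ∉ V_γ.*

*Proof.* Suppose no extension of a given condition satisfies (i). Below it build a binary tree of conditions b_η, with sets X^η ∈ V_γ, such that b_{η⌢1} accepts X^η and b_{η⌢0} accepts its complement. By the ccc there is a sequence (X_n) ∈ V_γ with X^η = X_{n(η)} for suitable n(η).

Choose α ∈ [γ, δ) such that the map η ↦ n(η) belongs to V_α, and choose c ∈ 2^ω ∖ V_α. Take b below all b_{c↾k} and deciding every X_n. The set in (ii), together with the map η ↦ n(η), computes c. So this set is not in V_γ. ∎

### The ultrafilters

Using CH, choose a decreasing ω₁-sequence G in 𝔹 that meets all the dense sets of Lemmas 9 and 10 and the following ones.

**(a)** For s ≠ t and each permutation π of ω: the sets π[dir_s[b(s)]] and dir_t[b(t)] are disjoint.

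**(b)** For 𝕃 and 𝕄, for each β and s: some p ∈ D_β contains all nodes reachable from s by steps u → u′ ∈ b(u). For ℝ, for each β: dir_∅[b(∅)] ∈ D_β.

Restricting directions gives the density of (a), and of (b) for ℝ. For 𝕃, shrink the tree generated by the reachable nodes to a member of D_β with stem s, and restrict b accordingly. For 𝕄, build a Miller tree with stem s by choosing the next splitting nodes after each splitting node u from b(u). Shrink it to p ∈ D_β with stem s. Then Split(p) ∖ {s} is admissible, which gives (b).

Define

U_s = {Y ⊆ ω^{<ω} : b(s) ⊆_s Y for some b ∈ G}, and Ū_s = dir_s(U_s).

These are nonprincipal ultrafilters by Lemma 9. The Ū_s are pairwise nonisomorphic by (a).

For 𝕄, each member of U_s contains a set b(t) and has infinitely many directions at s. So it is neither a chain nor an antichain. Also U_s is not a P-point, since dir_s is neither constant nor finite-to-one on a member of U_s. Lemma 9 therefore gives, in all three cases:

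**(3)** Every nonprincipal P-point of the form g(U_s) is isomorphic to Ū_s.

**Lemma 11.** *If γ < δ, F is a P-point of V_γ, and F ⊆ g(U_s), then F has a pseudo-intersection in V_δ.*

*Proof.* Since g(U_s) ∩ V_γ = F ∈ V_γ, no member of G satisfies Lemma 10(ii). Take a sufficiently late member b of G and discard finitely many directions at s. Then b satisfies both Lemma 10(i) and Lemma 9. No extension of b accepts the complement of a member of F.

The function g is not constant on b(s). If it is an injective function of the direction, then g[b(s)] ⊆\* X for all X ∈ F. Otherwise a restriction of directions would accept ω ∖ X.

In the remaining case the type is 𝕄 and g is injective on b(s). Every X ∈ F contains g[b(t)] for some t ∈ b(s). If not, the set {u ∈ b(s) : g(u) ∉ X} would meet every such b(t), and so would be admissible. Now apply (★). ∎

### The poset Q

Fix ρ : ω ∖ {0} → ω with ρ(n) < n. For ℝ let ρ be constantly 0. For 𝕃 and 𝕄 let it take every value infinitely often.

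Call a sequence of nodes σ = (t₀, …, t_{n−1}) *legal* if:

* t₀ = ∅;
* for m ≥ 1, t_m properly extends t_{ρ(m)}, and is a child of it in the cases 𝕃 and ℝ;
* nodes t_m with the same ρ(m) have distinct directions at t_{ρ(m)}.

Put U_σ = U_{t_{ρ(n)}}. Let Q consist of the trees of legal sequences that have a stem and in which every σ extending the stem has successor set in U_σ. The order is inclusion. Conditions with the same stem form a centered set, so Q is σ-centered.

Let (t_n) be the generic sequence and put Z = {t_{ρ(n)} : n ≥ 1}. By density:

**(4)** If (Y_s) ∈ V_δ and Y_s ∈ U_s for all s, then t_n ∈ Y_{t_{ρ(n)}} for all but finitely many n.

This gives (C2), and (C3) has been checked. For ℝ, the set {t_n(0) : n ≥ 1} witnesses (A).

For 𝕃 and 𝕄, Z is the set of splitting nodes of a tree T of that type. Fix β, and let b_s ∈ G witness (b) for s. Apply (4) to Y_t = ⋂_{s⊆t} b_s(t). In any extension, a branch x of T passes through consecutive splitting nodes u₀, u₁, …, with u_{i+1} ∈ Y_{u_i} for all i from some i₀ on. Put s = u_{i₀}. Then u_{i+1} ∈ b_s(u_i) for all i ≥ i₀. So x is a branch of the member of D_β given by (b). This proves (A).

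**Lemma 12.** *Let F be σ-directed with no pseudo-intersection in V_δ. Suppose q ∈ Q forces that Ȧ is a pseudo-intersection of F. Then F ⊆ g(U_σ) for some g and some σ ∈ q extending the stem.*

*Proof.* Suppose not. Let ȧ_m name min(Ȧ ∖ m). Put v_m(σ) = j if some r ≤ q with stem σ forces ȧ_m = j. There is at most one such j.

Call (σ, m) *critical* if σ ∈ q extends the stem, v_m(σ) is undefined, and g_{σ,m}(t) = v_m(σ⌢t) is defined for U_σ-almost all t. Then g_{σ,m}(U_σ) is nonprincipal, since otherwise a union of witnessing trees would define v_m(σ).

By σ-directedness and (★), choose X ∈ F that belongs to none of these countably many ultrafilters and almost contains no infinite set of the form {v_m(σ) : v_m(σ) is defined}. Take r ≤ q, with stem σ, forcing Ȧ ∖ m₀ ⊆ X. For m ≥ m₀ and σ′ ∈ r extending σ, any defined value v_m(σ′) belongs to X.

It follows that v_m(σ) is undefined for some m ≥ m₀, and that no (σ′, m) with σ ⊆ σ′ ∈ r is critical. So we can prune r to a condition with stem σ such that v_m is undefined at every node extending σ. No extension of this condition decides ȧ_m, a contradiction. ∎

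Lemmas 11 and 12 give (B). For (C1), suppose q forces that a P-point F of V_δ has a pseudo-intersection. Lemma 12 gives F = g(U_σ) for some σ = (t₀, …, t_{n−1}) ∈ q. Put s = t_{ρ(n)}. Then F ≅ Ū_s by (3), and the cone of q at σ forces s ∈ Z. Now (C1) follows by density.

## 6. Proposition 3 for 𝕊

Work in V_δ and identify perfect trees with nonempty perfect subsets of 2^ω. A *cone* of K is a nonempty set K ∩ [t].

Let ℋ be a countable set of pairs (j, 𝐜), where j ∈ ω and 𝐜 is a finite family of closed sets. Define

H(L) = {j : for some (j, 𝐜) ∈ ℋ, L meets every member of 𝐜}.

This is monotone in L. For a finite family or tuple of sets, H is applied to the union.

### A fusion lemma

**Lemma 13.** *Let C₁, …, C_d be disjoint perfect sets. Suppose every set occurring in ℋ meets C = ⋃C_l in a relatively clopen set. Let F be σ-directed with no pseudo-intersection. There are X ∈ F and perfect sets K_l ⊆ C_l such that, for every perfect L ⊆ ⋃K_l, either H(L) is finite or H(L) ∖ X is infinite.*

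*Proof.* A *configuration* is a nonempty finite family of disjoint perfect subsets of C, called its pieces. A *shrinking* replaces each piece by a perfect subset. Put

e(𝐋) = ⋂{H(𝐋′) : 𝐋′ is a shrinking of 𝐋}.

Shrinking can only increase e. Call 𝐋 *stable* if e(𝐋) is finite and unchanged by shrinking. Call it *rich* if, for every J, every shrinking has a further shrinking 𝐋′ such that e(𝐋′) has an element ≥ J.

Both properties pass to shrinkings. A configuration that is not rich has a stable shrinking: first shrink so that e is bounded on all further shrinkings, then maximize e. If 𝐋 is stable and J < ω, some shrinking 𝐋′ satisfies H(𝐋′) ∩ J ⊆ e(𝐋), since the unwanted integers can be removed one at a time.

Take a countable elementary submodel M containing the data, and X ∈ F almost contained in every member of F ∩ M. We claim:

**(5)** If (f_J : J < ω) ∈ M is a sequence of finite sets of bounded size with f_J ⊆ ω ∖ J, then f_J ∩ X = ∅ for infinitely many J.

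Cover f_J by values j₁(J), …, j_r(J) ≥ J. Each j_k has infinite range on every infinite set, and F has no pseudo-intersection. So, working in M, we can successively thin out the set of J's so that each j_k avoids some member of F ∩ M. This proves (5).

We build configurations 𝐊_n ∈ M, starting with 𝐊₀ = {C₁, …, C_d}. Each piece of 𝐊_n is replaced in 𝐊_{n+1} by two perfect subsets of diameter at most 2^{−n}. For nonempty 𝐋 ⊆ 𝐊_{n+1}, let 𝐋⁻ ⊆ 𝐊_n be the family of parents of its pieces. We require:

**(6)** Each such 𝐋 is stable or rich. If 𝐋 is rich, or if 𝐋⁻ is stable and e(𝐋) ⊈ e(𝐋⁻), then e(𝐋) contains an integer j ≥ n outside X.

Given 𝐊_n, construct in M a candidate for 𝐊_{n+1} for each J, as follows. First shrink so that, for each stable subfamily 𝐋 of 𝐊_n, its shrunken version 𝐋′ satisfies H(𝐋′) ∩ J ⊆ e(𝐋). Next split every piece into two small pieces. Finally shrink so that every nonempty subfamily is stable or rich, and the e-value of each rich one has an element ≥ J.

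For each subfamily 𝐋 of this candidate that falls under the second sentence of (6), e(𝐋) has an element ≥ J. In the second alternative this follows from the first shrinking and the monotonicity of H. Choose one such element for each 𝐋, and let f_J collect them. The size of f_J is bounded independently of J. By (5), some J ≥ n has f_J ∩ X = ∅. The candidate for this J satisfies (6).

Let K_l ⊆ C_l be the perfect limit sets of this scheme. Given a perfect L ⊆ ⋃K_l, let 𝐋_n consist of the pieces of 𝐊_n that meet L. Then (𝐋_{n+1})⁻ = 𝐋_n. Intersecting these pieces with L gives a shrinking, so e(𝐋_n) ⊆ H(L). Conversely, each j ∈ H(L) belongs to e(𝐋_n) for all large n, because the witnessing sets are relatively clopen and the diameters tend to zero.

Suppose H(L) ⊆\* X. By (6), for all large n the family 𝐋_n is stable and e(𝐋_{n+1}) ⊆ e(𝐋_n). Hence H(L) is finite. ∎

### A ccc family of perfect sets

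We construct countable families 𝒞_i, i < ω₁, of pairwise disjoint perfect sets, with 𝒞₀ = {2^ω}. Let P_i consist of the cones of members of ⋃_{j<i}𝒞_j. Order P = ⋃P_i by inclusion. Use ◊ to guess subsets of finite powers of P. We require:

* **(S1)** Every member of P_i contains a member of 𝒞_i.
* **(S2)** For j < i, every member of 𝒞_i is covered by finitely many members of 𝒞_j.
* **(S3)** If the guess at i is a predense set 𝒜 ⊆ P_i^d, then every injective d-tuple of points of ⋃𝒞_i lies in K₁ × … × K_d for some (K₁, …, K_d) ∈ 𝒜.
* **(S4)** 𝒞_{β+1} ⊆ D_β.

By (S2), members of P_i meet members of 𝒞_i in relatively clopen sets. By (S1) and (S2), for j < i the sets contained in a member of 𝒞_j are dense in P_i.

At stage i > 0 we first find disjoint perfect sets C_K ⊆ K, for K ∈ P_i, that satisfy (S2) and (S3). Fix ω-enumerations of P_i and of i. At step n, start a Cantor scheme in the nth member of P_i and split all current sets in two. Shrink the finitely many current sets within P_i so that:

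* they are pairwise disjoint and have diameter at most 2^{−n};
* each lies in a member of 𝒞_j, for each of the first n listed ordinals j < i;
* each injective d-tuple of them lies below a member of the guessed predense set, if there is one.

The limits of these schemes are the sets C_K.

We obtain 𝒞_i by replacing each C_K by one or two disjoint perfect subsets. This preserves (S1)–(S3), and a last shrinking ensures (S4). We use the freedom in this replacement to handle one task.

A *task* consists of a tuple (K₁, …, K_d) of disjoint members of P, a set ℋ as above built from members of P, and an ordinal γ ∈ Λ with γ ≤ δ. By CH, we can handle each task at some stage i at which all its sets belong to P_i. Put C̄ = (C_{K₁}, …, C_{K_d}). Tuples of perfect sets are ordered coordinatewise.

**Case 1.** There are L̄, L̄′ ≤ C̄ and X ∈ P(ω) ∩ V_γ such that H(L̄) ⊆\* X and H(L̄′) ⊆\* ω ∖ X. Shrink the two tuples to be disjoint and retain both.

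**Case 2.** Otherwise, there is at most one P-point F of V_γ such that every X ∈ F almost contains H(L̄) for some L̄ ≤ C̄. Indeed, two such P-points would contain complementary sets and put us in Case 1. If F exists and has no pseudo-intersection in V_δ, retain the tuple given by Lemma 13 for C̄, ℋ and F. If not, retain C̄.

This completes the construction.

Every P^d is ccc. Given a maximal antichain 𝒜, choose i at which 𝒜 ∩ P_i^d is predense in P_i^d and correctly guessed. Shrink any tuple in P^d so that each coordinate lies in a member of 𝒞_i, and pick distinct points in its coordinates. By (S3) and relative clopenness, the tuple is compatible with a member of 𝒜 ∩ P_i^d. So 𝒜 is countable.

### The poset Q

A condition is a tuple a = (K^a_t : t ∈ τ_a), where ∅ ≠ τ_a ⊆ 2^{n_a}, K^a_t ∈ P and K^a_t ⊆ [t]. Put a′ ≤ a if

* n_{a′} ≥ n_a and {t↾n_a : t ∈ τ_{a′}} = τ_a;
* K^{a′}_t ⊆ K^a_{t↾n_a} for all t ∈ τ_{a′}.

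The conditions with a fixed index set τ form an open subset Q_τ of a finite power of P. Hence Q × Q is ccc.

The sets τ_a, for a in the generic filter, generate a perfect tree T. For each such a we have [T] ⊆ ⋃_t K^a_t, and this inclusion is absolute. By (S4), densely many a have all coordinates in D_β. This proves (A).

We prove (B) and (C) together. Let γ ∈ Λ with γ ≤ δ, and let F be a P-point of V_γ with no pseudo-intersection in V_δ. For γ = δ the last condition is automatic. Suppose q forces that Ȧ is a pseudo-intersection of F. Say that a condition *works for* X if it forces Ȧ ∖ m ⊆ X for some fixed m.

There are τ and a ∈ Q_τ, with a ≤ q, such that:

**(7)** For every X ∈ F, the conditions working for X are dense below a in Q_τ.

Suppose not. For each τ, choose a maximal antichain in Q_τ below q consisting of conditions a that have no extension in Q_τ working for some X_a ∈ F. Altogether these are countably many conditions. Choose X ∈ F almost contained in all X_a. Some extension of q works for X, hence for all X_a. It is compatible within its Q_τ with one of the chosen conditions, a contradiction.

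Fix a as in (7). For each j choose a maximal antichain 𝒜_j among the extensions of a that force j ∈ Ȧ. Let

ℋ = {(j, {K^c_t : t ∈ τ_c}) : j < ω, c ∈ 𝒜_j}.

Consider the stage i at which the task (a, ℋ, γ) was handled. Let L̄ ∈ Q_τ lie below a tuple retained in 𝒞_i for this task. By relative clopenness, L̄ is compatible with c ∈ 𝒜_j exactly when ⋃L̄ meets every K^c_t. Therefore

H(L̄) = {j : L̄ does not force j ∉ Ȧ}.

So H(L̄) is always infinite. By (7), for each X ∈ F, densely many such L̄ satisfy H(L̄) ⊆\* X.

If Case 1 occurred, one retained tuple has its H-value almost disjoint from a member of F. It then has an extension with finite H-value, a contradiction.

If Case 2 occurred, F was the unique P-point considered there, so Lemma 13 was applied to F. It provided X ∈ F that almost contains no infinite H(L̄) with L̄ below the retained tuple. This is again a contradiction.

This completes the proof of Proposition 3, and of the Main Theorem. ∎
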